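\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.15in]{geometry}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}
\renewcommand{\thethm}{\Alph{thm}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{ques}{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\C}{\mathbb C}
\newcommand{\F}{\mathbb F}
\newcommand{\CP}{\mathbb{CP}}
\newcommand{\M}{\mathcal M}
\newcommand{\sw}{\mathcal{SW}}
\DeclareMathOperator{\SW}{SW}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\Diff}{Diff}
\DeclareMathOperator{\Symp}{Symp}

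\title[Twists along $3$-tori and symplectic Torelli groups]{Twists along $3$-tori and the size of symplectic Torelli groups in dimension four}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We compute the spin bordism class of the one-dimensional Seiberg--Witten moduli space for the Dehn twist of a $4$-manifold along a $3$-torus. The answer involves a derivative of a relative Seiberg--Witten polynomial. There are two applications. (1) For every $k$ there are minimal symplectic $4$-manifolds, homeomorphic to the $K3$ surface and containing no Lagrangian sphere, for which the image of the symplectic Torelli group in the smooth mapping class group surjects onto $(\Z/2)^k$. (2) Every elliptic surface $E(n)_{p,q}$ with $n$ even and $p,q\geq3$ coprime, spin or not, has a K\"ahler form for which this image is non-trivial. These results strengthen a theorem of Konno, Lin, Mukherjee and Mu\~noz-Ech\'aniz, who showed that the image is non-trivial for certain spin manifolds with signature divisible by $32$.
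\end{abstract}

\maketitle

\section{Introduction}

A $4$-manifold that is cut in two by a $3$-torus carries diffeomorphisms modelled on the Dehn twist of an annulus. Let $Y=\R^3/\Z^3$, let $[0,1]\times Y$ be embedded in an oriented $4$-manifold $X$, and let $v\in\Z^3=H_1(Y)$. The \emph{torus twist} $\delta_{Y,v}$ is the identity outside $[0,1]\times Y$, and is given there by
\[
\delta_{Y,v}(s,y)=(s,\,y+\beta(s)v),
\]
where $\beta$ equals $0$ near $s=0$ and $1$ near $s=1$. When $X$ is a symplectic sum along tori and $v$ is the meridian, this twist is a symplectomorphism.

In this article we evaluate a Seiberg--Witten invariant on torus twists (Theorem~\ref{thm:twist}) and derive a constraint on the relations among them (Theorem~\ref{thm:constraint}). We use these to find many symplectomorphisms that act trivially on homology and are independent up to smooth isotopy (Theorem~\ref{thm:rank}), as well as smoothly non-trivial ones on K\"ahler surfaces that are not spin (Theorem~\ref{thm:kahler}).

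\subsection{The size of the symplectic Torelli group}

Let $(X,\omega)$ be a closed simply-connected symplectic $4$-manifold. Write $I(X,\omega)$ for the subgroup of $\pi_0\Symp(X,\omega)$ that acts trivially on homology, and $K(X,\omega)\subset I(X,\omega)$ for the kernel of the map to $\pi_0\Diff(X)$. Donaldson asked whether $I(X,\omega)$ is generated by squares of Dehn--Seidel twists on Lagrangian spheres. These squares lie in $K(X,\omega)$. Konno, Lin, Mukherjee and Mu\~noz-Ech\'aniz \cite{KLMM} gave a negative answer by proving that $K(X,\omega)\neq I(X,\omega)$ for infinitely many minimal examples, of the form $E(4m)_{p,q}$ with $p,q$ odd.

You and Zhang \cite{YZ} have since applied the criterion of \cite{KLMM} to complete intersections of general type. Konno \cite{Konno} has weakened the required divisibility of a basic class from $32$ to $8$, and has detected more smooth mapping classes of $E(4m)_{p,q}$. In these works, as in the earlier work of Baraglia and Konno \cite{BK2}, the closed irreducible examples are all spin with signature divisible by $32$. The lower bound obtained for the order of $I/K$ is two.

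\begin{ques}\label{ques:size}
How large can $I(X,\omega)/K(X,\omega)$ be? Can it be non-trivial if $X$ is not spin, or if its signature is not divisible by $32$?
\end{ques}

Our main result shows that there is no bound on the number of generators of $I/K$, even within one homeomorphism type.

\begin{thm}\label{thm:rank}
For $i=1,2$, let $Z_i$ be a closed symplectic $4$-manifold with $b^+(Z_i)\equiv1 \bmod 4$, and let $T_i\subset Z_i$ be a symplectic torus of square zero with simply-connected complement. Let $X_0$ be a symplectic sum of $Z_1$ and $Z_2$ along these tori. Then for every $k\geq1$ there are infinitely many pairwise non-diffeomorphic symplectic $4$-manifolds $(X,\omega)$, all homeomorphic to $X_0$, with a surjective homomorphism
\[
I(X,\omega)/K(X,\omega)\longrightarrow(\Z/2)^k .
\]
They contain no Lagrangian spheres, and they are minimal if $X_0$ is minimal.
\end{thm}

Taking $Z_1=Z_2=E(1)$, with $T_i$ a fiber, gives:

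\begin{corollary}
For every $k$ there are infinitely many minimal symplectic $4$-manifolds homeomorphic to the $K3$ surface for which $I/K$ surjects onto $(\Z/2)^k$.
\end{corollary}

Example~\ref{ex:nonspin} gives a minimal non-spin case of Theorem~\ref{thm:rank}. The manifolds in that theorem are built by knot surgery, but the second half of Question~\ref{ques:size} can also be answered among complex surfaces.

\begin{thm}\label{thm:kahler}
Let $n\geq2$ be even and let $p,q\geq3$ be coprime. Then $X=E(n)_{p,q}$ has a K\"ahler structure whose K\"ahler form $\omega$ satisfies $K(X,\omega)\neq I(X,\omega)$.
\end{thm}

For instance, $E(2)_{3,5}$ is homeomorphic to $K3$, and $E(2)_{3,4}$ is homeomorphic to $3\CP^2\#19\overline{\CP}{}^2$.

\begin{remark}
Our symplectomorphisms are topologically isotopic to the identity \cite{Quinn,GGHKP}, so they are exotic diffeomorphisms. The surjection in Theorem~\ref{thm:rank} is defined on the whole smooth Torelli group, and the minimal examples are irreducible \cite{Kot}. Thus the smooth Torelli groups of irreducible manifolds homeomorphic to $K3$ can require arbitrarily many generators. Baraglia \cite{Bar} has found surjections onto $(\Z/2)^\infty$ for certain connected sums with odd $b^+$. Those manifolds admit no symplectic structure.
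\end{remark}

\subsection{Homologically trivial products of torus twists}\label{ss:twists}

Unless stated otherwise, $X$ is closed, oriented and simply-connected. We identify $H^2(X)$ with $H_2(X)$, and a spin-c structure with its first Chern class $c$. Put $\chi_h=(\chi+\sigma)/4$ and $d(c)=(c^2-2\chi-3\sigma)/4$. When $b^+>1$, the mod $2$ Seiberg--Witten polynomial is
\[
\sw_X=\sum_{d(c)=0}\SW(X,c)\,e^c\in\F_2[H_2(X)].
\]

We call $[0,1]\times Y\subset X$ a \emph{neck} if $H_2(Y)\to H_2(X)$ is injective. Let $U_1,U_2$ be the two sides of a neck. Let $N$ be the complement of a neighborhood of a regular fiber in $E(1)$, and set
\[
R_{U_i}=\sw_{U_i\cup N}=\sum_x r_{U_i}(x)\,e^x .
\]
This polynomial is supported on $H_2(U_i)\subset H_2(X)$, and Taubes's product formula \cite{Taubes-tori} reads $\sw_X=R_{U_1}R_{U_2}$. We recover both facts in Lemma~\ref{lem:relative}.

Suppose that $c|_Y=0$. Identifying the spin-c structure on the neck with the product one gives relative Chern classes $x_i\in H^2(U_i,\partial U_i)=H_2(U_i)$ with $x_1+x_2=c$. We call $\alpha=(x_1,x_2)$ a \emph{splitting} of $c$. The other splittings are $(x_1+2\gamma,x_2-2\gamma)$ with $\gamma\in H_2(Y)$.

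\begin{definition}
For $\delta=\delta_{Y,v}$ and a splitting $\alpha=(x_1,x_2)$, let
\[
\Theta(\delta,\alpha)=\chi_h(U_1)\sum_{\gamma\in H_2(Y)}(\gamma\cdot v)\;r_{U_1}(x_1+2\gamma)\,r_{U_2}(x_2-2\gamma)\ \in\Z/2,
\]
where $\gamma\cdot v$ is the intersection number in $Y$. The number $\chi_h(U_1)$ is an integer if $R_{U_1}\neq0$ (Lemma~\ref{lem:relative}). If $R_{U_1}=0$ we put $\Theta=0$.
\end{definition}

Without the weights $\gamma\cdot v$, the sum is $\SW(X,c)$. So $\Theta$ is obtained by differentiating one factor of the product formula. Let $G_c\subset\pi_0\Diff^+(X)$ be the subgroup that fixes $c$ and preserves the orientation of $H^+(X)$. It contains the smooth Torelli group.

\begin{thm}\label{thm:twist}
Suppose that $b^+(X)\equiv3\bmod4$, that $d(c)=0$, and that $\SW(X,c)$ is even. There is a homomorphism $\phi_c\colon G_c\to\Z/2$ such that
\[
\phi_c(\delta_{Y,v})=\Theta(\delta_{Y,v},\alpha)
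\]
for every neck with $c|_Y=0$, every $v$, and every splitting $\alpha$ of $c$.
\end{thm}

A twist with $v\neq0$ acts non-trivially on homology. As with bounding pair maps of surfaces, this action can be cancelled by an opposite twist along a second, homologically parallel, neck (Lemma~\ref{lem:pair}).

\begin{example}
Take three parallel copies $Y_0,Y_1,Y_2$ of the neck in the fiber sum $K3=E(1)\#_TE(1)$. Perform knot surgery with a trefoil on one fiber between $Y_0$ and $Y_1$, and on another between $Y_1$ and $Y_2$. With $t=e^{2T}$ and $\Delta=t+1+t^{-1}$, the result has $\sw_X=\Delta^2=t^2+1+t^{-2}$. For $v$ the meridian, $f=\delta_{Y_1,v}\delta_{Y_0,v}^{-1}$ is a Torelli symplectomorphism. By Proposition~\ref{prop:knot}, $\phi_{2T}(f)$ is the coefficient of $t$ in
\[
t\Delta'\cdot\Delta=t^2+t+t^{-1}+t^{-2}.
\]
Hence $f$ is not smoothly isotopic to the identity.
\end{example}

\subsection{Constraints on fibrations over surfaces}

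The obstruction in \cite{KLMM} comes from a congruence for Lefschetz fibrations with four-dimensional fibers, which extends one for fiber bundles \cite{BK1}. If $b^+\equiv3\bmod4$, $d(c)=0$ and $\SW(X,c)$ is odd, it says that the Dirac index of the total space plus $w_2(H^+)$ is even. The critical points contribute no extra term. The next theorem is the counterpart for monodromy given by torus twists, and here each twist does contribute.

\begin{thm}\label{thm:constraint}
Suppose that $b^+(X)\equiv3\bmod4$. Let $E\to B$ be a smooth $X$-bundle over a compact connected oriented surface with $m\geq1$ boundary circles, whose boundary monodromies are torus twists $\delta_1,\dots,\delta_m$ along necks. Let $\Lambda=c_0+2\Lambda_0$, where $c_0$ is characteristic and $\Lambda_0\subset H^2(X)$ is a subgroup. Assume that for every $c\in\Lambda$:
\begin{itemize}
\item the monodromy of $E$ lies in $G_c$;
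\item $c$ vanishes on each of the $m$ necks.
\end{itemize}
For each $j$, choose splittings $\alpha_j(c)$ along the $j$th neck that depend affinely on $c\in\Lambda$. Then there is an integer-valued polynomial $P$ on $\Lambda$, of degree at most three, such that
\[
\sum_{j=1}^m\Theta(\delta_j,\alpha_j(c))\equiv P(c)\,\SW(X,c)\pmod 2
\]
for all $c\in\Lambda$ with $d(c)=0$.
\end{thm}

The polynomial $P$ is a relative Dirac index plus a relative $w_2(H^+)$. We shall never need its coefficients. The bound on its degree is enough to compare different basic classes, and this is how Theorem~\ref{thm:kahler} avoids divisibility hypotheses.

\subsection{Outline and comments}

The mapping torus of $\delta_{Y,v}$ is the family obtained by gluing $U_1$ to $U_2$ with the translations by $\theta v$, for $\theta\in\R/\Z$. We perturb the equations so that $Y$ has just one solution, which is irreducible and invariant under translations. For a long neck, the moduli space of the family then has one circle for each pair of solutions on $U_1$ and $U_2$. Whether such a circle is a spin boundary depends only on the splitting to which the pair belongs. Changing the splitting by $\gamma$ conjugates the translations by a character of $Y$. This rotates the spinors over $U_1$ a total of $\gamma\cdot v$ times, and produces the weight $\chi_h(U_1)(\gamma\cdot v)$.

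Several ingredients are borrowed. The invariant is a spin bordism form of the one in \cite[\S3]{KLMM}, and Lemma~\ref{lem:bordism} corresponds to the change-of-framing and bounding properties proved there. Baraglia \cite{Bar} observed that invariants of this kind become homomorphisms when the unparametrized invariant vanishes. The detection of a twist by a change of framing goes back to Kronheimer and Mrowka \cite{KM-twist}. The equations on the neck are those of Taubes \cite{Taubes-tori}. The $K$-theory identity that bounds the degree of $P$ is also used by Konno \cite{Konno}. What is new is the formula for torus twists and its consequences. We do not decide whether $I/K$ can be infinite, and we obtain nothing for the standard $K3$ surface or when $b^+(X)\equiv1\bmod4$.

Section~\ref{s:topology} treats the action of torus twists on homology. Section~\ref{s:invariant} contains the gauge theory. Theorems~\ref{thm:twist} and~\ref{thm:constraint} are proved in Section~\ref{s:proof}, and Theorems~\ref{thm:rank} and~\ref{thm:kahler} in Section~\ref{s:examples}.

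\section{Torus twists and homology}\label{s:topology}

\subsection{The two sides of a neck}

For $x\in H_2(X)$, let $x\cap Y\in H_1(Y)$ be the Poincar\'e dual of $x|_Y$.

\begin{lemma}\label{lem:MV}
An embedded $[0,1]\times Y\subset X$ with sides $U_1,U_2$ is a neck if and only if $b_1(U_1)=b_1(U_2)=0$. In that case the maps $H_2(U_i)\to H_2(X)$ are injective. Their images intersect in $H_2(Y)$, and their sum is $\{x : x|_Y=0\}$.
\end{lemma}

\begin{proof}
The Mayer--Vietoris sequence is
\[
0\to H_2(Y)\to H_2(U_1)\oplus H_2(U_2)\to H_2(X)\xrightarrow{\cap Y}H_1(Y)\to H_1(U_1)\oplus H_1(U_2)\to0 .
\]
The map $\cap Y$ is the transpose of $H_2(Y)\to H_2(X)$, which gives the first claim. For a neck we have $H_3(X,U_1)=H^1(U_2)=0$, so $H_2(U_1)$ injects, and likewise $H_2(U_2)$. The rest follows from exactness.
\end{proof}

In particular, affine choices of splittings as in Theorem~\ref{thm:constraint} exist, because the free group $\Lambda_0$ lifts to $H_2(U_1)\oplus H_2(U_2)$.

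\subsection{Bounding pairs}

\begin{lemma}\label{lem:pair}
\begin{enumerate}
\item If $c|_Y=0$, then $\delta_{Y,v}\in G_c$.
\item Let $Y,Y'$ be disjoint necks forming the two ends of an oriented cobordism $W\subset X$. Suppose that both inclusions into $W$ are isomorphisms on $H_1(\,\cdot\,;\Q)$, and that $v\in H_1(Y)$ and $v'\in H_1(Y')$ have the same image. Then $\delta_{Y,v}\,\delta_{Y',v'}^{-1}$ acts trivially on homology.
\end{enumerate}
\end{lemma}

\begin{proof}
The twist $\delta=\delta_{Y,v}$ adds to a class $x$ the torus swept out by $x\cap Y$ under translation along $v$. So $\delta_*x-x\in H_2(Y)$, and, with a universal sign,
\begin{equation}\label{eq:action}
(\delta_*x-x)\cdot x'=\pm\det(v,\;x\cap Y,\;x'\cap Y).
\end{equation}
Thus $\delta_*$ fixes $c$. The form \eqref{eq:action} is skew and $H_2(Y)$ is isotropic, so $1+u(\delta_*-1)$ is an isometry of $H_2(X;\R)$ for all $u\in[0,1]$. This proves (1).

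For (2), the classes $x\cap Y$ and $x\cap Y'$ are homologous in $W$. The determinant on $H_1(Y;\Q)$ is dual to the triple cup product on $H^1(Y;\Q)$. Since $[Y]=[Y']$ in $H_3(W)$, the determinants of $Y$ and $Y'$ agree on $H_1(W;\Q)$. Hence \eqref{eq:action} is the same for the two twists.
\end{proof}

\section{The spin bordism invariant}\label{s:invariant}

\subsection{The invariant of a diffeomorphism}\label{ss:invariant}

Assume that $b^+(X)\equiv3\bmod4$ and $d(c)=0$. The Dirac operator $D$ then has complex index $\chi_h(X)=(1+b^+)/2$, which is even.

Let $B$ be a circle, or a compact connected oriented surface with non-empty boundary. Let $E\to B$ be a smooth $X$-bundle with monodromy in $G_c$. Since $B$ is homotopy equivalent to a graph and $H^1(X)=0$, restriction identifies $H^2(E)$ with the invariant part of $H^2(X)$. For the same reasons $c$ extends to a fiberwise spin-c structure, unique up to isomorphism, whose automorphisms are homotopic to maps $B\to S^1$. Consider the real virtual bundle
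\[
V=\Ind(d^*+d^+)\oplus\Ind D
\]
over $B$, oriented by an orientation of $H^+(X)$.

When $B$ is a circle, a \emph{framing} will mean a spin structure on $V$. There are two framings. A stable trivialization of $V$ determines one, after a constant reflection if needed. Automorphisms of the spin-c structure preserve each framing, because $\ind D$ is even.

Let $\mathcal C\to B$ be the bundle of irreducible configurations, and let $\mathcal B$ be its quotient by fiberwise gauge transformations. Up to homotopy, $\mathcal C\to\mathcal B$ is the inclusion of $B\times\mathrm{pt}$ in $B\times\CP^\infty$. Let $L$ be the linearized Seiberg--Witten operator with gauge fixing. It differs from $(d^*+d^+)\oplus D$ by terms of order zero. Such terms form an affine space, so over $\mathcal C$ the bundle $\Ind L$ is identified with $V$, canonically up to homotopy. On $\CP^\infty$ it is stably a sum of $\chi_h(X)$ copies of a Hopf line bundle, so its $w_2$ vanishes there. Consequently each spin structure on $V$ extends uniquely to one on $\Ind L$ over $\mathcal B$.

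As $b^+>\dim B$, generic perturbations give a compact smooth parametrized moduli space $\M\subset\mathcal B$ of dimension $\dim B$, with no reducible solutions. Stably, $T\M\cong\Ind L\oplus TB$. Spin structures on $V$ and on $B$ therefore give one on $\M$.

\begin{definition}
Let $B$ be a circle with its bounding spin structure, and let $\xi$ be a framing. Set $\phi(E,c,\xi)=[\M]\in\Omega_1^{\mathrm{spin}}=\Z/2$.
\end{definition}

This is the parity of the number of non-bounding circles in $\M$. It does not depend on the orientation of $B$.

\begin{lemma}\label{lem:bordism}
The number $\phi(E,c,\xi)$ is independent of the metrics and perturbations. Changing $\xi$ adds $\SW(X,c)$ to it. If $B$ is a surface with boundary circles $B_1,\dots,B_m$ carrying framings $\xi_1,\dots,\xi_m$, then
\begin{equation}\label{eq:bordism}
\sum_j\phi(E|_{B_j},c,\xi_j)=\SW(X,c)\cdot w_2(V;\xi_1,\dots,\xi_m)[B].
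\end{equation}
\end{lemma}

\begin{proof}
Change the framing, or the spin structure of the base circle. The spin structure of a component of $\M$ changes exactly when that component has odd degree over the base. The degrees add up to $\SW(X,c)$ modulo $2$, so either change adds $\SW(X,c)$ to $[\M]$.

Now let $B$ be a surface. Extend the boundary data generically, and choose spin structures on $V$ and on $B$. Then $\partial\M$ is a spin boundary. The number of non-bounding circles in $\partial B$ is even. The number of $j$ for which the chosen spin structure on $V$ differs from $\xi_j$ has the parity of the relative $w_2$. This gives \eqref{eq:bordism}. The case of an annulus gives independence of the data.
\end{proof}

\subsection{The equations on the neck}

We use the conventions of \cite{KM}. For a real $2$-form $\eta$, the equations are
\begin{equation}\label{eq:SW}
D_A\Phi=0,\qquad \tfrac12\rho\big(F^+_{A^t}+i\eta^+\big)=(\Phi\Phi^*)_0 .
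\end{equation}
Give $\R\times Y$ the flat metric and the product spin-c structure, with trivial connection $A_0$. For a constant spinor $\psi\neq0$, there is a unique constant $2$-form $\eta_Y$ on $Y$ such that $(A_0,\psi)$ solves \eqref{eq:SW} with $\eta=\eta_Y$. Every non-zero constant $2$-form arises in this way. \emph{We fix a small $\psi$ such that $*\eta_Y$ is not a real multiple of an integral class.}

In temporal gauge, \eqref{eq:SW} is the downward gradient flow of a perturbed Chern--Simons--Dirac functional on $Y$ \cite[\S29.1]{KM}. This functional is invariant under null-homotopic gauge transformations.

At $(A_0,\psi)$ we have $L=\partial_s+H_0+M$, acting on functions with values in $(i\R^3\oplus i\R)\oplus\C^2$. Here $\partial_s+H_0$ is $(d^*+d^+)\oplus D_{A_0}$, and $H_0^2$ is the Laplacian of $Y$. The remaining term is the constant symmetric matrix
\[
M=\begin{pmatrix}0&\mathsf m^*\\ \mathsf m&0\end{pmatrix},\qquad \mathsf m(b,u)=\rho(b)\psi+u\psi .
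\]
The map $\mathsf m$ is an isomorphism, so $M$ is invertible with signature zero. The operator $H_0$ vanishes on constants, and its other eigenvalues have absolute value at least $2\pi$. By Fourier expansion,
\begin{equation}\label{eq:invertible}
H_0+M'\text{ is invertible for every invertible symmetric matrix $M'$ with }\|M'\|<2\pi .
\end{equation}
We take $\psi$ so small that $\|M\|<2\pi$. Then $(A_0,\psi)$ is a non-degenerate critical point.

\begin{lemma}\label{lem:cylinder}
Up to gauge, $(A_0,\psi)$ is the only critical point on $Y$. Every trajectory that converges to critical points at both ends is constant.
\end{lemma}

\begin{proof}
Let $(A_0+a,\Phi)$ be a solution on $\R\times Y$. Write $\Phi=(\Phi_1,\Phi_2)$ in $\C\psi\oplus\psi^\perp$. The curvature equation is $\rho(d^+a)=(\Phi\Phi^*)_0-(\psi\psi^*)_0$, so the Weitzenb\"ock formula gives
\[
\nabla_a^*\nabla_a\Phi_1+\tfrac12(|\Phi|^2-|\psi|^2)\Phi_1=0,\qquad
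\nabla_a^*\nabla_a\Phi_2+\tfrac12(|\Phi|^2+|\psi|^2)\Phi_2=0 .
\]
If the solution is independent of $s$, or if $\Phi_2\to0$ at both ends, the maximum principle gives $\Phi_2=0$. Then
\begin{equation}\label{eq:vortex}
d^+a=\tfrac i2\,g\,\eta_Y^+,\qquad g=|\Phi_1|^2/|\psi|^2-1 .
\end{equation}

For a critical point, the maximum principle also gives $g\leq0$, and \eqref{eq:vortex} reads $da=\frac i2g\,\eta_Y$ on $Y$. Integrating against $*\eta_Y$ shows that $\int_Yg=0$. So $g=0$ and $\nabla_a\Phi=0$, which proves the first claim.

For a trajectory, the two limits differ by a gauge transformation, of some class $\gamma\in H^1(Y;\Z)$. By \eqref{eq:vortex}, $da\wedge\Omega=0$ for each constant self-dual form $\Omega$ orthogonal to $\eta_Y^+$. By Stokes' theorem, $\int_Y\gamma\wedge\Omega=0$. The restrictions $\Omega|_Y$ are all the constant $2$-forms orthogonal to $\eta_Y$, so $\gamma$ is a multiple of $*\eta_Y$. By our choice of $\psi$, this forces $\gamma=0$. The functional therefore has the same limit at both ends, and the trajectory is constant.
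\end{proof}

\subsection{Neck framings}\label{ss:framings}

A \emph{piece} is a compact connected oriented $4$-manifold $U$ with boundary $\pm Y$, with $b_1(U)=0$ and with $H_2(U)$ torsion-free. The sides of a neck are pieces, by Lemma~\ref{lem:MV}, and so is $N$. A spin-c structure on $U$, identified with the product one on the boundary, is determined by its relative Chern class $x\in H_2(U)$. Let $\hat U$ be $U$ with a cylindrical end attached.

Given pieces with $\partial U_1=Y=-\partial U_2$, and $v\in\Z^3$, form
\[
X_{\ell,\theta}=\big(U_1\cup[0,\ell]\times Y\big)\cup_{\tau_\theta}\big([-\ell,0]\times Y\cup U_2\big),\qquad\theta\in\R/\Z,
\]
where $\tau_\theta$ is translation by $\theta v$. With the appropriate orientation of the base, this family is the mapping torus $E_\delta$ of $\delta=\delta_{Y,v}$. Translations act on the product spinor bundle. So a pair $\alpha=(x_1,x_2)$ of relative Chern classes determines a fiberwise spin-c structure $\mathfrak s_\alpha$ on $E_\delta$.

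We recall linear gluing \cite[\S3.3]{Don}. Let $\mathcal D_i$ be first-order elliptic operators on $\hat U_i$ that converge exponentially on the ends to $\partial_s+H$, where $H$ is self-adjoint and invertible. Then the $\mathcal D_i$ are Fredholm. Make them surjective by adding finite-dimensional spaces to their domains. For large $\ell$, the spliced operator $\mathcal D$ has a right inverse bounded independently of $\ell$, and splicing followed by projection is an isomorphism $\ker\mathcal D_1\oplus\ker\mathcal D_2\to\ker\mathcal D$.

In our applications $H$ has constant coefficients, and the gluing maps form a loop of isometries commuting with $H$. The estimates involve only the $\mathcal D_i$ and cut-off functions of $s$. They are therefore uniform in $\theta$, and over compact families of such data. We obtain a stable trivialization of the index bundle over $\R/\Z$, which we call the \emph{neck trivialization}. It respects direct sums and varies continuously with the data. It is complex-linear if the operators are. If both $\mathcal D_i$ are invertible, it is the trivialization given by the invertibility of the spliced operators.

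We apply this to two operators. First, add to $d^*+d^+$ on each $\hat U_i$ a term of order zero that equals $M_d=\operatorname{diag}(1,1,-1,-1)$ on the end. This gives a trivialization $\xi^d$ of $\Ind(d^*+d^+)$, which does not involve $\alpha$.

Second, let $D_{x_i}$ be the Dirac operator on $\hat U_i$ for a connection equal to $A_0+b$ on the end, where $b$ is a constant imaginary $1$-form on $Y$. The limiting operator is invertible exactly when $b\notin2\pi i\Z^3$. The set of such $b$ is connected. Hence $\ind D_{x_i}$ is well defined, and so is the neck trivialization $\xi^D_\alpha$ of the Dirac index bundle of $\mathfrak s_\alpha$.

In the setting of \S\ref{ss:invariant}, each splitting $\alpha$ of $c$ thus determines a framing $\xi_\alpha=\xi^d\oplus\xi^D_\alpha$ for $E_\delta$. The next lemma is the source of the weights in $\Theta$.

\begin{lemma}\label{lem:shift}
Let $\alpha=(x_1,x_2)$ and $\alpha'=(x_1+2\gamma,x_2-2\gamma)$ be splittings of $c$. Then $\xi_{\alpha'}=\xi_\alpha$ if and only if $(\gamma\cdot v)\ind D_{x_1}$ is even.
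\end{lemma}

\begin{proof}
The splitting $\alpha'$ is obtained from $\alpha$ by multiplying the trivializations on both ends by the character $u\colon Y\to S^1$ dual to $\pm\gamma$. Express the data for $\alpha'$ in the trivializations for $\alpha$. Since $u$ is a homomorphism, the gluing map becomes
\[
u^{-1}\tau_\theta\,u=z(\theta)\,\tau_\theta,\qquad z(\theta)=e^{\pm2\pi i(\gamma\cdot v)\theta}.
\]
The connection form on the ends becomes $b+u^{-1}du$. Move it to $b$ through constant forms outside $2\pi i\Z^3$. The limiting operators stay invertible and commute with the gluing maps. So $\xi^D_{\alpha'}$ is the neck trivialization for $D_{x_1}$ and $D_{x_2}$ glued by $z(\theta)\tau_\theta$.

Multiply spinors by $z(\theta)$ on the first half of $X_{\ell,\theta}$ and by $1$ on the second half. This is an isomorphism $\mathfrak s_{\alpha'}\to\mathfrak s_\alpha$ that intertwines the two Dirac families. In the neck trivializations it acts on $\Ind D_{x_1}\oplus\Ind D_{x_2}$ by $z(\theta)\oplus1$. The determinant of this loop has degree $\pm(\gamma\cdot v)\ind D_{x_1}$, and $\pi_1\mathrm U\to\pi_1\mathrm{SO}$ is reduction modulo $2$.
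\end{proof}

\subsection{Gluing along $T^3$}

Let $U$ be a piece. Since $b_1(U)=0$, the form $\eta_Y$ extends from the end to a closed form $\eta_0$ on $\hat U$. We use \eqref{eq:SW} with $\eta=\eta_0+\zeta$, where $\zeta$ is a generic $2$-form supported in the interior of $U$. Let $\M(U,x)$ be the moduli space of solutions with relative Chern class $x$ that converge to $(A_0,\psi)$ on the end. All these solutions are irreducible and their limit is non-degenerate. So, for generic $\zeta$, every $\M(U,x)$ is regular. The perturbations on two pieces fit together on every $X_{\ell,\theta}$.

The following is the standard gluing theorem for a non-degenerate irreducible limit \cite[\S\S19, 24, 26, 29]{KM}, with $\theta$ as a parameter. For $3$-tori, compare \cite{Taubes-tori}. Here $U_1\cup U_2$ need not be simply-connected.

\begin{proposition}\label{prop:gluing}
Let $\mathfrak s$ be a spin-c structure on $U_1\cup U_2$ that is trivial on $Y$ and has $d(\mathfrak s)=0$. Then the set
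\[
\mathcal P=\coprod_{(x_1,x_2)}\M(U_1,x_1)\times\M(U_2,x_2),
\]
where $(x_1,x_2)$ runs over the splittings of $\mathfrak s$, is finite, and only moduli spaces of dimension zero contribute to it. For large $\ell$, the parametrized moduli space of $\{X_{\ell,\theta}\}$ is a disjoint union of sections over $\R/\Z$, indexed by $\mathcal P$. Each section is represented by a loop of configurations that is homotopic to the loop of spliced solutions through configurations at which $L$ is invertible.
\end{proposition}

\begin{proof}
We go through the steps of the standard proof, to see that they are uniform in $\theta$. The two expected dimensions add up to zero. By regularity, both vanish when the product is non-empty.

Consider the topological energy of \cite[\S4.5]{KM}, with $F_{A^t}$ replaced by $F_{A^t}+i\eta_0$. On $X_{\ell,\theta}$ it equals $\frac14\int(F_{A^t}+i\eta_0)^2$. This can be computed with a connection that is trivial on the neck, where $\eta_0\wedge\eta_0=0$. So it is independent of $\ell$ and $\theta$. For a solution, the energy on each $U_i$ is bounded below by a fixed constant. The energy on the neck is twice the drop of the Chern--Simons--Dirac functional, and is non-negative. All three contributions are therefore uniformly bounded. The same bounds hold for pairs in $\mathcal P$.

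The neck and its equations are the same for all $\theta$. By the compactness theorem, any sequence of solutions with $\ell\to\infty$ has a subsequence along which $\theta$ converges and the solutions converge to a pair of solutions on $\hat U_1,\hat U_2$ joined by a chain of non-constant trajectories. By Lemma~\ref{lem:cylinder} the chain is empty. For the same reason $\mathcal P$ is compact, hence finite. Exponential decay near the non-degenerate critical point now shows that, for large $\ell$ and all $\theta$, every solution is gauge equivalent to one that is arbitrarily close in Sobolev norm to the splice of a pair in $\mathcal P$.

Conversely, the splice of a pair solves the equations up to an error that is exponentially small in $\ell$. By linear gluing, $L$ at the splice has an inverse bounded independently of $\ell$ and $\theta$. The contraction mapping theorem gives exactly one solution in the Coulomb slice within a fixed small distance of the splice. It depends smoothly on $\theta\in\R/\Z$, and $L$ is invertible on the segment joining it to the splice.
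\end{proof}

The same compactness argument shows that $\M(U,x)$ is finite when it has dimension zero. In that case let $r_U(x)$ be its cardinality modulo $2$, and put $r_U(x)=0$ for all other $x\in H_2(U)$. Proposition~\ref{prop:gluing} gives
\begin{equation}\label{eq:product}
\SW(U_1\cup U_2,\mathfrak s)\equiv\sum_{(x_1,x_2)}r_{U_1}(x_1)\,r_{U_2}(x_2)\pmod2 .
\end{equation}
Here $b^+(U_1\cup U_2)\geq3$, since $H_2(Y)$ spans an isotropic subspace of dimension three. We now check that these counts are the coefficients named in \S\ref{ss:twists}.

\begin{lemma}\label{lem:relative}
\begin{enumerate}
\item If $\M(U,x)$ has expected dimension zero, then $\ind D_x=\chi_h(U)$.
\item For the sides $U_1,U_2$ of a neck in $X$, the sum $R_{U_i}=\sum_xr_{U_i}(x)e^x$ equals $\sw_{U_i\cup N}$, for any gluing of $N$. Moreover $\sw_X=R_{U_1}R_{U_2}$.
\end{enumerate}
\end{lemma}

\begin{proof}
The isometry $(s,y)\mapsto(-s,-y)$ of $\R\times Y$ preserves the orientation and all constant $2$-forms. It has a lift that is the identity on $S^+$, so it preserves $(A_0,\psi)$. We may therefore glue two copies of $U$, with the same orientation and the same perturbation, by the map $-1$ of $Y$. Call the result $U\cup_{-1}U$. Let $\mathfrak s_x$ be the spin-c structure on it given by $x$ on both copies.

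In (1) we have $d(\mathfrak s_x)=0$. So the Dirac index of $\mathfrak s_x$ is $\chi_h(U\cup_{-1}U)=2\chi_h(U)$. By linear gluing it is also $2\ind D_x$.

The map $-1$ acts trivially on $H_2(Y)$, so the splittings of $\mathfrak s_x$ are $(x+2\gamma,x-2\gamma)$. In \eqref{eq:product} the terms for $\gamma$ and $-\gamma$ cancel when $\gamma\neq0$. Hence $\SW(U\cup_{-1}U,\mathfrak s_x)\equiv r_U(x)$ for $x$ as in (1).

Take $U=N$. Every diffeomorphism of $Y$ is isotopic to a linear one, and $-1$ is central in $GL_3(\Z)$. So $N\cup_{-1}N$ is the fiber sum $E(2)=K3$, however $\partial N$ is identified with $Y$. Its only basic class is $0$, with odd invariant. If $c_1(\mathfrak s_x)=0$, then $(x,x)=(\gamma,-\gamma)$ for some $\gamma\in H_2(Y)$ by Lemma~\ref{lem:MV}, so $x=0$. Thus $r_N$ vanishes away from $0$. It does not vanish identically, by \eqref{eq:product}, so $r_N(0)=1$.

The manifolds $U_i\cup N$ are simply-connected, because $N$ is and $\pi_1(Y)$ normally generates $\pi_1(U_i)$. Their basic classes, and those of $X$, vanish on $Y$, by the adjunction inequality for the tori in $Y$. Both claims in (2) now follow from \eqref{eq:product}.
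\end{proof}

\section{Proof of the twist formula and of the constraint}\label{s:proof}

\begin{proposition}\label{prop:twist}
Let $b^+(X)\equiv3\bmod4$, and let $\delta=\delta_{Y,v}$ be a twist along a neck. Suppose that $d(c)=0$ and $c|_Y=0$. For every splitting $\alpha$ of $c$,
\[
\phi(E_\delta,c,\xi_\alpha)=\Theta(\delta,\alpha).
\]
\end{proposition}

\begin{proof}
Write $\alpha=(x_1,x_2)$, and use the moduli space of Proposition~\ref{prop:gluing}. Let $C$ be the circle given by a pair of solutions belonging to the splitting $\alpha'=(x_1+2\gamma,x_2-2\gamma)$. Their linearizations $L_1,L_2$ are invertible.

The circle $C$ maps diffeomorphically to the base, which has the bounding spin structure. So $C$ is a spin boundary exactly when $\xi_\alpha$ is the framing given by the invertibility of $L$ along $C$. By the last assertion of Proposition~\ref{prop:gluing}, that framing is the neck trivialization for $(L_1,L_2)$.

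We claim that it equals $\xi_{\alpha'}$. Take $b\neq0$ small. Both $M$ and $M_d\oplus\rho(b)$ are invertible symmetric matrices of signature zero and norm less than $2\pi$. The set of such matrices is connected. Choose a path in it between these two, and extend it to paths of terms of order zero on $\hat U_1$ and $\hat U_2$. In this way we deform $L_i$ to the direct sum of the two operators used to define $\xi_{\alpha'}$. By \eqref{eq:invertible}, the limiting operators remain invertible. They have constant coefficients, so the neck trivialization is defined all along the path. This proves the claim. We can take $\ell$ large enough for all pairs at once, since there are finitely many.

By Lemmas~\ref{lem:shift} and~\ref{lem:relative}(1), it follows that $[C]=\chi_h(U_1)(\gamma\cdot v)$ in $\Z/2$. The number of circles belonging to $\alpha'$ is $r_{U_1}(x_1+2\gamma)\,r_{U_2}(x_2-2\gamma)$ modulo $2$. Summing over $\gamma$ gives the result.
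\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:twist}]
Let $\phi_c(f)$ be the invariant of the mapping torus of $f\in G_c$. Since $\SW(X,c)$ is even, Lemma~\ref{lem:bordism} shows that it does not depend on the framing. Equation \eqref{eq:bordism} for a pair of pants shows that $\phi_c$ is a homomorphism. The formula is Proposition~\ref{prop:twist}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:constraint}]
Identify the boundary components of $E$ with the families $E_{\delta_j}$. Fix a fiberwise spin-c structure on $E$ of class $c_0$, and isomorphisms of its restrictions with the $\mathfrak s_{\alpha_j(c_0)}$.

Let $X_j^\vee=U_1/\partial U_1\vee U_2/\partial U_2$ be the space obtained from $X$ by collapsing the $j$th neck to a point. There is a map $E_{\delta_j}\to X_j^\vee$ that collapses the necks of all fibers and forgets $\theta$. Let $Q$ be the union of $E$ with the mapping cylinders of these maps. It has the homotopy type of a finite complex of dimension at most six.

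Let $\mathcal W$ be a complex vector bundle on $Q$. Its restriction to $E_{\delta_j}$ is trivialized on the necks and is independent of $\theta$ on the two sides. So the family of Dirac operators coupled to $\mathcal W$ has a complex neck trivialization over each boundary circle of $B$. Let $\kappa(\mathcal W)\in\Z$ be the relative first Chern number of its index bundle. This is additive in $\mathcal W$, and defines a homomorphism $\kappa\colon K^0(Q)\to\Z$.

An element $z\in\Lambda_0$ is invariant under monodromy, so it extends uniquely to $H^2(E)$. It also determines the classes
\[
\tfrac12\big(\alpha_j(c_0+2z)-\alpha_j(c_0)\big)\in H^2(U_1,\partial U_1)\oplus H^2(U_2,\partial U_2)=H^2(X_j^\vee).
\]
These classes agree with the extension of $z$ on each $E_{\delta_j}$, since they agree on a fiber. By the Mayer--Vietoris sequence they come from $H^2(Q)$. As $\Lambda_0$ is free, we can choose the lifts linearly in $z$. We obtain line bundles $\mathcal L_z$ on $Q$ with $\mathcal L_{z+z'}\cong\mathcal L_z\otimes\mathcal L_{z'}$.

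Twisting by $\mathcal L_z$ gives a fiberwise spin-c structure of class $c=c_0+2z$ that restricts to $\mathfrak s_{\alpha_j(c)}$ on $E_{\delta_j}$. Let $w\in\{0,1\}$ be the relative $w_2$ of $\Ind(d^*+d^+)$ for the trivializations $\xi^d$, and put
\[
P(c_0+2z)=\kappa(\mathcal L_z)+w .
\]
When $d(c)=0$, this reduces modulo $2$ to the relative $w_2$ of $V$ for the framings $\xi_{\alpha_j(c)}$. The congruence now follows from \eqref{eq:bordism} and Proposition~\ref{prop:twist}.

Finally, each class $\mathcal L_{z}-1$ vanishes on the $1$-skeleton of $Q$. A product of four such classes vanishes on the $7$-skeleton, and so is zero. The fourth differences of $P$ are the numbers $\kappa\big(\mathcal L_z\prod_{i=1}^4(\mathcal L_{z_i}-1)\big)$. They all vanish, so $P$ has degree at most three.
\end{proof}

\section{Examples}\label{s:examples}

\subsection{Elliptic surfaces}

Let $F$ be the class of a regular fiber, and let $F_p=F/p$ be the class of a fiber of multiplicity $p$. For $m\geq2$ we have \cite{FS-blowdown}
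\begin{equation}\label{eq:elliptic}
\sw_{E(m)_p}=(e^F+e^{-F})^{m-2}\sum_{a=0}^{p-1}e^{(2a-p+1)F_p}.
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:kahler}]
We may assume that $p$ is odd. Start from a complex surface $E(n)$ whose singular fibers are all nodal, and obtain $\pi\colon X\to\CP^1$ by logarithmic transformations on two smooth fibers. Then $X$ is simply-connected, hence K\"ahler \cite[Theorem IV.3.1]{BHPV}, and $b^+(X)=2n-1\equiv3\bmod4$.

\smallskip
\emph{The necks.} As a smooth fibration, $E(n)$ is the fiber sum of $E(1)$ and $E(n-1)$ \cite[Chapters 3 and 8]{GS}. So we can choose nested discs $B'\subset B''$ in $\CP^1$ with $\pi^{-1}(B')\cong N$, such that the only critical value in $B''\setminus B'$ is that of the fiber of multiplicity $p$. Let $Y'$ and $Y$ be the $3$-tori over $\partial B'$ and $\partial B''$. Each side of each of them contains a copy of $N$ and fibers over a disc, so it has finite $H_1$. Thus $Y$ and $Y'$ are necks.

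Let $W$ be the region between them, and let $\mu\in H_1(Y)$ and $\mu'\in H_1(Y')$ be sections over the two circles. Then $H_1(W)$ is generated by $H_1(F)$, $\mu$ and $\mu'$, with one relation, which expresses $p(\mu-\mu')$ as an element of $H_1(F)$. So $W$ satisfies the hypothesis of Lemma~\ref{lem:pair}(2), and every element of $pH_1(Y)$ is homologous in $W$ to an integral class on $Y'$.

\smallskip
\emph{The K\"ahler class.} The restriction $H^{1,1}(X;\R)\to H^2(Y;\R)$ is onto. Otherwise some non-zero $\gamma\in H_2(Y;\R)$ would be orthogonal to $H^{1,1}$, and so would have positive square, whereas $\gamma^2=0$. Hence the classes $[\omega]\cap Y$, for $\omega$ K\"ahler, fill a non-empty open cone in $H_1(Y;\R)$. Such a cone meets the coset $p\mu+2pH_1(Y)$. Choose $\omega$ with $v=[\omega]\cap Y$ in this coset. Then $F\cdot v$ is odd. The class $v'=[\omega]\cap Y'$ is homologous to $v$ in $W$, so it is integral. By Lemma~\ref{lem:pair},
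\[
f=\delta_{Y,v}\,\delta_{Y',-v'}
\]
acts trivially on homology.

\smallskip
\emph{The symplectomorphism.} We use Thurston's argument \cite{Thurston}. Let $\omega_{FS}$ be the area form of $\CP^1$. Near $\partial B''$, choose coordinates $(s,\varphi)$ with $\varphi\in\R/\Z$ and $\omega_{FS}=ds\wedge d\varphi$, and trivialize $\pi$. There we can write $\omega=\Omega+d\lambda$, where $\Omega$ is a constant $2$-form on $Y$. It is dual to $v$, so $\iota_v\Omega=0$. Let $\epsilon(s)\in[0,1]$ be a cut-off function equal to $1$ near $Y$. Make the same choices near $Y'$, and set
\[
\omega_u=\omega-u\,d(\epsilon\lambda+\epsilon'\lambda')+C\,\pi^*\omega_{FS},\qquad u\in[0,1].
\]
On the fibers near $Y$, this form restricts to $(1-u\epsilon)\omega+u\epsilon\Omega$, which is positive. The same holds near $Y'$. So for large $C$ every $\omega_u$ is symplectic near the necks, and it is K\"ahler elsewhere.

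Close to $Y$ we have $\omega_1=\Omega+C\,ds\wedge d\varphi$, and $\delta_{Y,v}$ preserves both terms. The same applies to $Y'$, so $f$ preserves $\omega_1$. The form $\omega_0$ is K\"ahler, and $(X,\omega_1)$ is symplectomorphic to $(X,\omega_0)$ by Moser's theorem. It remains to show that $f$ is not smoothly isotopic to the identity.

\smallskip
\emph{The obstruction.} Suppose that it is. Then there is a bundle over an annulus with boundary monodromies $\delta_{Y,v}$ and $\delta_{Y',-v'}$. Let $U_1=\pi^{-1}(B'')$ and $U_2$ be the sides of $Y$. We have $\chi_h(U_1)=1$, $U_1\cup N=E(2)_p$ and $U_2\cup N=E(n)_q$. For integers $a,b$ put
\[
x_1(a)=(2a-p+1)F_p,\qquad x_2(b)=(2b-q+1)F_q-(n-2)F .
\]
By \eqref{eq:elliptic},
\[
R_{U_1}=\sum_{a=0}^{p-1}e^{x_1(a)},\qquad R_{U_2}=(1+e^{2F})^{n-2}\sum_{b=0}^{q-1}e^{x_2(b)} .
\]
Choose integers $p',q'$ with $pp'+qq'=1$, and let $z=q'F_p+p'F_q$. Then $F_p=qz$ and $F_q=pz$. We apply Theorem~\ref{thm:constraint} to the classes
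\[
c_k=x_1(0)+x_2(0)+2kz,\qquad k\in\Z,
\]
which vanish on both necks and have $d(c_k)=0$.

Let $k=aq+bp$, with $0\leq a<p$ and $0\leq b<q$. Reducing exponents modulo $p$ shows that $(x_1(a),x_2(b))$ is the only term of $R_{U_1}R_{U_2}$ that contributes to $c_k$. Its coefficient is $1$, so $\SW(X,c_k)$ is odd.

Along $Y'$, since $R_N=1$ and $\SW(X,c_0)$ is odd, $(0,c_0)$ is a splitting. We use the splittings $(0,c_k)$, for which $\Theta$ vanishes. Along $Y$ we use $\alpha(c_k)=(x_1(kq'),x_2(kp'))$. For $k=aq+bp$ as above, the contributing term differs from $\alpha(c_k)$ by $\gamma=\frac{a-kq'}{p}F$. Since $p$ and $F\cdot v$ are odd, $\Theta(\delta_{Y,v},\alpha(c_k))\equiv a-kq'$. Theorem~\ref{thm:constraint} gives an integer-valued polynomial $P$ of degree at most three with
\begin{equation}\label{eq:contradiction}
P(k)+kq'\equiv a\pmod2\qquad\text{for }k=aq+bp,\quad0\leq a<p,\quad0\leq b<q .
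\end{equation}
The left side is an integer combination of the $\binom kj$ with $j\leq3$, so modulo $2$ it depends only on $k$ modulo $4$. As $p$ is odd, there are $b,b'\in\{0,1,2\}$ with $q+bp\equiv b'p\bmod4$. As $q\geq3$, both $(1,b)$ and $(0,b')$ are allowed in \eqref{eq:contradiction}. They give different right sides, a contradiction.
\end{proof}

\subsection{Knot surgery}

We recall the construction of Fintushel and Stern \cite{FS}. Knot surgery on a torus $T$ of square zero, with a knot $J$, replaces $T\times D^2$ by $S^1\times(S^3\setminus\nu J)$, so that the longitude of $J$ becomes the meridian of $T$. The degree one map from $S^3\setminus\nu J$ to a solid torus identifies the homology and intersection form of the new manifold with those of the old one.

Suppose that the old manifold is simply-connected with $b^+>1$, and that $T$ is a fiber in a cusp neighborhood and has simply-connected complement. Then the surgery multiplies the Seiberg--Witten polynomial by the symmetrized Alexander polynomial $\Delta_J(t)$, where $t=e^{2T}$. If $T$ is symplectic and $J$ is fibered, the surgery is a symplectic sum with $S^1\times S^3_0(J)$, and it leaves the symplectic form unchanged outside a small neighborhood of $T$ \cite{Gompf}.

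Let $X_0$ be as in Theorem~\ref{thm:rank}, and let $U_i=Z_i\setminus\nu T_i$. Then $\chi_h(U_i)=\chi_h(Z_i)$ is odd, and $X_0$ is simply-connected with $b^+\equiv3\bmod4$. The sum has a neck which is symplectically the product of a torus $T$ and an annulus $[0,1]\times S^1$. Let $v$ be the class of the circle factor of the annulus.

Choose parallel thin necks $Y_0,\dots,Y_n$ inside this product, in order from $U_1$ to $U_2$. For $1\leq j\leq n$, perform knot surgery with a non-trivial fibered knot $J_j$ on a copy of $T$ between $Y_{j-1}$ and $Y_j$. Call the resulting symplectic manifold $X$, and write $\Delta_j=\Delta_{J_j}$.

The fundamental group of the region between $Y_{j-1}$ and $Y_j$ is normally generated by that of either end, because a knot group is normally generated by a meridian. Hence both sides of each $Y_j$ are simply-connected, and so is $X$. By Freedman's theorem \cite{Freedman}, $X$ is homeomorphic to $X_0$. The twists $\delta_j=\delta_{Y_j,v}$ are symplectomorphisms, and Lemma~\ref{lem:pair} shows that
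\[
f_j=\delta_j\delta_{j-1}^{-1}\in I(X,\omega).
\]

\begin{proposition}\label{prop:knot}
We have $\sw_X=\sw_{X_0}\,\Delta_1\cdots\Delta_n$. Suppose that $d(c)=0$, that $c$ vanishes on the necks, and that $\SW(X,c)$ is even. Then $\phi_c(f_j)$ is the coefficient of $e^c$ in
\[
\sw_X\cdot\frac{t\,\Delta_j'(t)}{\Delta_j(t)} .
\]
\end{proposition}

\begin{proof}
Glue $N$ to either side of $Y_j$ so that $T$ becomes a fiber. The result is obtained from $U_1\cup N$ or $U_2\cup N$ by successive knot surgeries, each satisfying the hypotheses above. So the two sides of $Y_j$ have relative polynomials
\[
R^-_j=R_{U_1}\Delta_1\cdots\Delta_j,\qquad R_j^+=\Delta_{j+1}\cdots\Delta_nR_{U_2}.
\]
This gives the first claim. Both sides have odd $\chi_h$.

Since the sides are simply-connected, the map $\cap Y_j$ is onto. Choose $w\in H_2(X)$ with $w\cap Y_0=v$; then $w\cap Y_j=v$ for all $j$. Define a linear operator on $\F_2[H_2(X)]$ by $\partial e^x=\lfloor w\cdot x/2\rfloor e^x$. For $\gamma\in H_2(Y_j)$ we have
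\[
\lfloor w\cdot(x_1+2\gamma)/2\rfloor\equiv\lfloor w\cdot x_1/2\rfloor+\gamma\cdot v\pmod2 .
\]
So the coefficient of $e^c$ in $(\partial R_j^-)R_j^+$ is $\Theta(\delta_j,\alpha)$ plus a multiple of $\SW(X,c)$. By Theorem~\ref{thm:twist}, it equals $\phi_c(\delta_j)$.

As $w\cdot T=\pm1$, we have $\partial(R\Delta_j)=(\partial R)\Delta_j+R\,t\Delta_j'$ for any $R$. Therefore
\[
(\partial R_j^-)R_j^+-(\partial R_{j-1}^-)R_{j-1}^+=R_{j-1}^-\,t\Delta_j'\,R_j^+ ,
\]
which is the stated polynomial.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:rank}]
By Taubes's theorem \cite{Taubes-symp}, the canonical class of $X_0$ has odd invariant, so $\sw_{X_0}\neq0$. Choose a coset of $2\Z T$ that meets its support. The part of $\sw_{X_0}$ in this coset is a monomial times a polynomial $h(t)$ with $h(0)=1$. All classes in the coset vanish on the neck and have $d=0$.

Choose odd integers $m_j\geq3$ and an integer $\nu$ with
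\[
\deg h<m_1<\dots<m_{k+1}<2^\nu .
\]
Let $J_j$ be the $(2,m_j)$ torus knot for $j\leq k+1$. Repeat this list $2^\nu$ times, so that $n=(k+1)2^\nu$. Up to a power of $t$, the polynomial $\Delta_j$ is $(1+t^{m_j})/(1+t)$. Over $\F_2$, the $2^\nu$th power of a polynomial with constant term $1$ is $1+O(t^{2^\nu})$. So the part of $\sw_X$ in our coset has the form
\[
e^{c_0}\big(h(t)+O(t^{2^\nu})\big).
\]
In particular the classes $c_i=c_0+2m_iT$, for $1\leq i\leq k$, have even Seiberg--Witten invariant. Theorem~\ref{thm:twist} gives a homomorphism $(\phi_{c_1},\dots,\phi_{c_k})$ from the smooth Torelli group to $(\Z/2)^k$. We restrict it to the subgroup $I/K$.

Put $g_j=f_jf_{k+1}^{-1}$ for $1\leq j\leq k$. In $\F_2[[t]]$ we have
\[
\frac{t\Delta_j'}{\Delta_j}+\frac{t\Delta_{k+1}'}{\Delta_{k+1}}=\text{constant}+\frac{t^{m_j}}{1+t^{m_j}}+\frac{t^{m_{k+1}}}{1+t^{m_{k+1}}} .
\]
The constant contributes a multiple of $\SW(X,c_i)$, which is even. By Proposition~\ref{prop:knot}, $\phi_{c_i}(g_j)$ is therefore the coefficient of $t^{m_i}$ in $h(t)\,t^{m_j}/(1+t^{m_j})$. This is $0$ for $i<j$ and $1$ for $i=j$. The matrix $(\phi_{c_i}(g_j))$ is invertible, so the homomorphism is onto.

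To remove Lagrangian spheres, add to $\omega$ a small closed form supported in the interiors of $U_1$ and $U_2$. The $\delta_j$ remain symplectomorphisms. By Lemma~\ref{lem:MV}, the classes of such forms fill a neighborhood of zero in the orthogonal complement of $H_2(Y_0;\R)$. A class $S$ of square $-2$ does not lie in the isotropic subspace $H_2(Y_0;\R)$. So the condition $[\omega]\cdot S=0$ holds on at most a hyperplane of perturbations. A generic perturbation avoids these countably many hyperplanes, and then there is no Lagrangian sphere.

Usher's theorem \cite{Usher} implies that a symplectic sum of minimal manifolds along surfaces of positive genus is minimal. The manifolds $S^1\times S^3_0(J_j)$ are aspherical, hence minimal. So $X$ is minimal if $X_0$ is, and this is unaffected by deforming $\omega$.

Finally, the two extreme classes of $\sw_X$ in our coset differ by a multiple of $T$ that tends to infinity with $\nu$. A single manifold has only finitely many basic classes. Hence infinitely many diffeomorphism types occur as $\nu$ varies.
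\end{proof}

\begin{example}\label{ex:nonspin}
Let $Z_1=E(1)$, with $T_1$ a fiber, and let $Z_2=E(3)$ be the fiber sum of $E(1)$ and $E(2)$. Let $a,b$ be the standard vanishing cycles in the fiber. In the neck of this sum, let $T_2$ be the product of $a$ with the meridian. The vanishing discs for $b$ on the two sides form a sphere that meets $T_2$ once. So $T_2$ is essential and has simply-connected complement. It is Lagrangian, and becomes symplectic after a small perturbation of the form \cite{Gompf}. It can be chosen to miss a section of square $-3$, so $X_0$ is not spin. Neither complement $Z_i\setminus T_i$ contains a symplectic $(-1)$-sphere, so $X_0$ is minimal \cite{Usher}. Theorem~\ref{thm:rank} then gives minimal examples homeomorphic to $7\CP^2\#39\overline{\CP}{}^2$, for every $k$.
\end{example}

\end{document}
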